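\documentclass[11pt]{amsart}
\usepackage{amssymb}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pslc}{\mathrm{PSL}(2,\C)}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\PP}{\overline{\mathcal P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Short loops and primitive stability]{Short loops and primitive stability of free Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Jeon, Kim, Ohshika and Lecuire for a discrete faithful representation of a free group into $\pslc$ to be primitive stable. The proof uses no Cannon-Thurston maps. Both directions are obtained by covering a segment of the Cayley tree with axes.
\end{abstract}

\maketitle
\tableofcontents

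\section{Introduction}
Let $F$ be a free group of rank $n\ge2$. A representation $\rho:F\to\pslc$ is \emph{primitive stable} if its orbit map sends the axes of all primitive elements to uniform quasi-geodesics in $\H^3$. Minsky \cite{Min2} introduced this notion and showed that the primitive stable characters form a domain of discontinuity for $\mathrm{Out}(F)$ which properly contains Schottky space. He also made two conjectures about a discrete faithful $\rho$:
\begin{enumerate}
\item it is primitive stable whenever it has no parabolics;
\item in general, its primitive stability is equivalent to a blocking property of the components of its ending lamination.
\end{enumerate}
Jeon, Kim, Ohshika and Lecuire \cite{JKOL} answered them with the following two theorems. The terminology is recalled in Section \ref{pre}.

\begin{thm}\label{without}
A discrete faithful representation $\rho:F\to\pslc$ with no parabolics is primitive stable.
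\end{thm}

\begin{thm}\label{with}
Let $\rho:F\to\pslc$ be discrete and faithful, with parabolics, and let $H$ be a relative compact core of $\H^3/\rho(F)$. Then $\rho$ is primitive stable if and only if each parabolic curve and each ending lamination is disc-busting on $\partial H$.
\end{thm}

In \cite{JKOL}, Theorem \ref{without} and the sufficiency in Theorem \ref{with} are deduced from Mj's theorem on the existence and the fibres of Cannon-Thurston maps \cite{Mj1}, which rests in turn on the model manifolds of the ending lamination theorem. The account in \cite{Mj2} and the extension to compression bodies in \cite{KL} follow the same route. The necessity is proved in \cite{JKOL} by cutting $H$ along essential annuli, finding a homoclinic leaf, and applying a result of Lecuire \cite{Le}.

We shall use none of these tools. Apart from tameness, the results on hyperbolic $3$-manifolds that we need date from 1996 or earlier, and are listed in \S\ref{manifold}. The idea is as follows. Every point of the convex hull of the limit set is moved a bounded distance by some $g\neq1$, and we attach to the point the axis of $g$ in the Cayley tree. If $g$ and $h$ belong to nearby points, then $gh$ is also short, and its axis bridges any gap between the axes of $g$ and $h$. Far out in an end, short elements run along the ending lamination, so Whitehead's lemma bounds the overlap of their axes with primitive axes. Hence a unit step in $\H^3$ makes only bounded progress along a primitive axis, and this is primitive stability. For the necessity we cover a leaf by axes of elements of free factors, using a bounded number for each crossing with a given disc.

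Several ingredients are borrowed. Lemma \ref{Otal} is Otal's argument \cite{Ot}, which Minsky applied to primitive stability in \cite[\S4]{Min2} and which was extended to disc-busting laminations in \cite{JKOL}. Lemma \ref{intersection} is a variant of Bonahon's intersection lemma \cite{Bo}. We prove both in the form that we need. The primitive elements $a^jb$ of Lemma \ref{tree} appear in \cite{Min2, JKOL}. Building a coarse projection out of short curves is an idea familiar from Minsky's work on the curve complex \cite{Min1}, and limits of short elements are studied as currents in \cite{MW}. Our contribution is the pair of covering arguments in Sections \ref{sufficient} and \ref{necessary}, together with Proposition \ref{short}.

\section{Preliminaries}\label{pre}
\subsection{Primitive stability}
Let $\Gamma_F$ be the Cayley tree of $F$ for some basis. We identify a line in $\Gamma_F$ with its pair of endpoints in $\partial_\infty F$, so that the space of lines is independent of the basis. An element $g\ne1$ has an axis $\Ax(g)$ and a translation length $\|g\|$. We shall often use the following fact about trees (see \cite[\S1]{CM}):
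\begin{equation}\label{bridge}
\text{if $\Ax(g)\cap\Ax(h)=\emptyset$, the segment joining them lies on $\Ax(gh)$.}
\end{equation}

An element is \emph{primitive} if it belongs to some basis, and its axis is then a \emph{primitive axis}. Let $\PP$ be the closure of the set of primitive axes. A line belongs to $\PP$ exactly when each of its finite segments lies on a primitive axis. Given $\rho$ and $o\in\H^3$, let $\tau:\Gamma_F\to\H^3$ be the equivariant map which sends $1$ to $o$ and edges to geodesic segments. Primitive stability means that $\tau$ is a quasi-isometric embedding, with uniform constants, on all primitive axes, or equivalently on all lines of $\PP$. It does not depend on $o$ or on the basis.

Define the \emph{overlap} of a line $l$ by
\[
\omega(l)=\sup_{l'\in\PP}\ \mathrm{length}(l\cap l')\in[0,\infty].
\]
The supremum is the same if taken over primitive axes only. We put $\omega(g)=\omega(\Ax(g))$, which is unchanged by conjugating $g$ or taking non-zero powers. Moving the midpoints of long overlaps to the origin, we see that for a sequence of lines $l_j$,
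\begin{equation}\label{compact}
\limsup\omega(l_j)=\infty\iff
\begin{array}{l}\text{a subsequence has translates}\\ \text{converging to a line of }\PP.\end{array}
\end{equation}
In particular, the condition on the left is independent of the basis, and $\omega(g)=\infty$ if and only if $\Ax(g)\in\PP$.

\subsection{Whitehead lemma}
The Whitehead graph of a cyclically reduced word $w$ has the generators and their inverses as vertices, with an edge from $x$ to $y^{-1}$ whenever $xy$ occurs in $w$ read cyclically.

\begin{lem}[Whitehead \cite{Wh}]\label{Whitehead}
The Whitehead graph of a cyclically reduced primitive word is disconnected or has a cut vertex.
\end{lem}

Let $H$ be a handlebody with $\pi_1(H)=F$. Its universal cover $\widetilde H$ is quasi-isometric to $\Gamma_F$, and has $\partial_\infty F$ as its space of ends. We fix a hyperbolic metric on $\partial H$, realise curves and laminations as geodesics, and write $\ell$ for length. A \emph{meridian} is the boundary of an essential disc. A measured lamination $\mu$ is \emph{disc-busting} if there is $\eta>0$ with $i(m,\mu)>\eta$ for every meridian $m$. An ending lamination has no preferred transverse measure. We shall prove sufficiency assuming the condition for some transverse measure, and in proving necessity we shall obtain it for all of them.

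A \emph{cut system} $\Delta$ consists of $n$ disjoint discs cutting $H$ into a ball. It determines a basis of $F$, whose Cayley tree is dual to the preimage of $\Delta$ in $\widetilde H$. A path on $\partial H$ transverse to $\partial\Delta$ spells a word in this basis, and each of its lifts traces an edge path in the tree.

\begin{lem}\label{Otal}
Let $\mu$ be a minimal lamination on $\partial H$, possibly a closed curve, which is disc-busting for some transverse measure. Then there is a cut system $\Delta$ with the following properties.
\begin{enumerate}
\item For each transverse measure on $\mu$ there is $\theta>0$ such that every geodesic arc transverse to $\partial\Delta$ of measure less than $\theta$ spells a reduced word. In particular, lifts of leaves trace lines.
\item No line of $\PP$ shares an endpoint with a lift of a leaf of $\mu$.
\end{enumerate}
\end{lem}

Like the set $\PP$ itself, statement (2) is independent of the basis.

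\begin{proof}
Choose $\Delta$ so that $i(\partial\Delta,\mu)$ is within $\eta$ of its infimum over all cut systems. Cutting $\partial H$ along $\partial\Delta$ gives a sphere $\Pi$ with $2n$ holes. As $\mu$ is minimal and crosses $\partial\Delta$, it is cut into compact arcs, which fall into finitely many bands of parallel arcs. Shrinking holes to vertices and bands to edges, we get a graph $W$ in the sphere. It is connected, since otherwise some curve separating the holes would be a meridian disjoint from $\mu$. So its faces are discs.

We claim that no face has two corners at the same vertex $v$. Otherwise, join these corners by a simple arc $\kappa$ in the face. Each side of $\kappa$ contains an edge, and hence a vertex other than $v$, because geodesic arcs are essential in $\Pi$. Thus $\kappa$ and the two arcs into which it divides the circle $v$ form two meridians $m_1,m_2$, with
\[
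i(m_1,\mu)+i(m_2,\mu)\le i(v,\mu).
\]
One of them, say $m_1$, separates $v$ from the hole to which $v$ is glued in $\partial H$. Replacing the disc of $v$ by a disc bounded by $m_1$ therefore gives a cut system. It lowers $i(\partial\Delta,\mu)$ by at least $i(m_2,\mu)>\eta$, contrary to the choice of $\Delta$. This proves the claim.

For (1), let $\theta$ be the least measure of a band. A geodesic arc across $\Pi$ of measure less than $\theta$ misses an arc of each band, or is itself an arc of $\mu$. In either case it can be pushed into a face. By the claim it cannot have both ends on the same hole, as it would then be inessential. So no cancellation occurs.

For (2), note that $W$ has no cut vertex. Indeed, two consecutive edges at $v$ bound a common face, and by the claim the rest of the boundary of that face joins their other ends while avoiding $v$. By minimality, every half-leaf of $\mu$ runs through all the bands. If a line of $\PP$ shared a ray with a lifted leaf, then the Whitehead graph of some primitive word would contain all the adjacencies of $W$. It would be connected without cut vertices, contradicting Lemma \ref{Whitehead}.
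\end{proof}

\subsection{Hyperbolic 3-manifolds}\label{manifold}
From now on $\rho$ is discrete and faithful, we identify $F$ with its image, and $M=\H^3/F$. Remove small disjoint cusp neighbourhoods from $M$. By the tameness theorem \cite{Ag, CG}, what remains is the union of a handlebody $H$, the relative compact core, and finitely many end neighbourhoods $E\cong S\times[0,\infty)$. The cusps meet $\partial H$ in annuli, whose cores are the \emph{parabolic curves}, and the surfaces $S=S\times\{0\}$ are the complementary pieces of $\partial H$. We regard $S$ as having geodesic boundary. Every parabolic element is conjugate to a power of a parabolic curve. An end is \emph{geometrically infinite} if $E$ meets the convex core in a non-compact set.

We use the following four facts, in the first three of which $E$ is geometrically infinite.

\begin{enumerate}
\item[(H1)] (Bonahon \cite{Bo}, Canary \cite{Ca1}.) There are simple closed curves $\alpha_m$ on $S$, homotopic in $E$ to closed geodesics $\alpha_m^*$ which leave every compact set, such that $\alpha_m/\ell(\alpha_m)$ converges to a measured lamination $\lambda$. Its support, the \emph{ending lamination}, is minimal, fills $S$, and is independent of the choices. If $\rho$ has no parabolics, then $\lambda$ lies in the Masur domain, that is, it has positive intersection with every projective limit of meridians. By compactness of projective lamination space, it is then disc-busting.

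\item[(H2)] (Thurston \cite{Th}, Bonahon \cite{Bo}; see also \cite{CEG}.) Suppose that $S$ is incompressible. Then the ending lamination is not realisable: if simple closed curves on $S$ converge to it in the Hausdorff topology, their geodesic representatives in $M$ do not all lie in one compact set.

\item[(H3)] (Canary's branched covering construction \cite{Ca1}.) Suppose that $\rho$ has no parabolics. Then some $S\times[t,\infty)$ embeds isometrically, as a $\pi_1$-injective neighbourhood of an end, in a complete $3$-manifold of pinched negative curvature.

\item[(H4)] (Canary \cite{Ca2}.) There is $L$ such that every point of the convex core of $M$ lies on an essential loop of length at most $L$.
\end{enumerate}

Let $\Lambda$ be the union of the parabolic curves and the ending laminations. Observe that if some parabolic curve is disc-busting, then every $S$ is incompressible, because a compressing disc for $S$ would miss that curve.

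We fix $\epsilon>0$ below the Margulis constant, and call a point of $M$ \emph{thick} if it lies on no essential loop shorter than $\epsilon$.

\section{Short loops}
In this section we show that short loops far out in $M$ have bounded overlap. We first bound their intersection number with the ending lamination. The loops need not be homotopic to simple curves.

\begin{lem}\label{intersection}
Let $E$ be geometrically infinite, with $\lambda$ as in \textup{(H1)}, and suppose that $S$ is incompressible or that $\rho$ has no parabolics. Let $\gamma_j$ be essential loops of length at most $L$ in the interior of $E$, which leave every compact set and pass through thick points $x_j$. Let $c_j$ be the closed geodesic on $S$ homotopic to $\gamma_j$ in $E$. Then $i(c_j,\lambda)$ is bounded.
\end{lem}

\begin{proof}
After shrinking $E$, we may regard it as a $\pi_1$-injective submanifold of a complete manifold $N$ with curvature between $-b^2$ and $-a^2<0$. Indeed, we take $N=M$ if $S$ is incompressible, and use (H3) otherwise. Fix $j$ so large that $x_j$ is further than $L+2$ from $S\times\{0\}$, and drop the index $j$. Let $\alpha=\alpha_m$, with $m$ so large that $\alpha^*$ lies entirely higher than $\gamma$ in $S\times[0,\infty)$. It suffices to prove that
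\[
i(c,\alpha)\le C\,\ell(\alpha)
\]
with $C$ independent of $j$ and $m$, since we can then let $m\to\infty$.

In the universal cover $X$ of $N$, take a lift $\widetilde E=\widetilde S\times[0,\infty)$ of $E$, with stabiliser $G=\pi_1(S)$. Choose corresponding lifts $\widetilde c$, $\widetilde\gamma$ and $\widetilde x\in\widetilde\gamma$ in $\widetilde E$. Each lift $\widetilde\alpha\subset\widetilde S\times\{0\}$ of $\alpha$ has the same stabiliser as a geodesic $\widetilde\alpha^*\subset\widetilde E$ lifting $\alpha^*$. The perpendiculars dropped from the points of $\widetilde\alpha$ to $\widetilde\alpha^*$ sweep out a map of $\mathbb R\times[0,1]$ into $X$, which we call the \emph{strip} of $\widetilde\alpha$.

\smallskip
\emph{Step 1: if $\widetilde\alpha$ crosses $\widetilde c$, then its strip meets $\widetilde\gamma$.} The frontier of $\widetilde E$ is contractible, so there is a $G$-equivariant retraction of $X$ onto $\widetilde E$ sending $X\setminus\widetilde E$ into the frontier. Composing with it creates no new intersections with $\widetilde\gamma$, so we may assume that the strip lies in $\widetilde E$. A point of $\widetilde E$ is determined by its height and by the signed distances $u,v$ from its projection in $\widetilde S$ to $\widetilde\alpha$ and $\widetilde c$. By periodicity, $u$ is bounded on the strip, while $v$ runs from $-\infty$ to $\infty$ along it. On $\widetilde\gamma$ the roles of $u$ and $v$ are exchanged. Finally, one edge of the strip lies below $\widetilde\gamma$ and the other lies above it. The Poincar\'e--Miranda theorem, applied to the difference of the coordinates on a large box of parameters, gives a common point.

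Translating along $\widetilde\gamma$, we conclude that $i(c,\alpha)$ is at most the number of strips that come within distance $L$ of $\widetilde x$.

\smallskip
\emph{Step 2: counting the strips.} For $r=0,1,2,\dots$, let $\widetilde\alpha^{(r)}$ be the nearest-point projection of $\widetilde\alpha$ to the closed $r$-neighbourhood of $\widetilde\alpha^*$. At a point at distance $d>r$ from $\widetilde\alpha^*$, this projection multiplies lengths by at most $\cosh(ar)/\cosh(ad)\le 2e^{-a(d-r)}$. Summing over $r$, we see that the parts of the curves $\widetilde\alpha^{(r)}$ lying off $\widetilde\alpha$ have total length, over one period, at most
\[
\frac{2}{1-e^{-a}}\,\mathrm{length}_N(\alpha)\le C_1\ell(\alpha).
\]
Let $B$ be the ball of radius $L+2$ about $\widetilde x$. It misses every $\widetilde\alpha$. Since $x$ is thick, a volume count shows that each $G$-orbit meets $B$ in at most $C_2$ points, where $C_2$ depends only on $L,\epsilon$ and $b$. So the curves $\widetilde\alpha^{(r)}$, taken over all lifts $\widetilde\alpha$ and all $r$, have total length at most $C_1C_2\ell(\alpha)$ in $B$.

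On the other hand, every point of the strip of $\widetilde\alpha$ is within distance $1$ of some $\widetilde\alpha^{(r)}$, and these curves are unbounded. So each strip coming within $L$ of $\widetilde x$ contributes length at least $1$ in $B$. Hence $i(c,\alpha)\le C_1C_2\ell(\alpha)$.
\end{proof}

\begin{prop}\label{short}
Suppose that every component of $\Lambda$ is disc-busting. For each $L$ there are a number $k$ and a compact set $K\subset M$ such that $\omega(g)\le k$ whenever $g\ne1$ and $d(x,gx)\le L$ for some $x\in\H^3$ not lying over $K$.
\end{prop}

\begin{proof}
We may assume that $L\ge\epsilon$. By Lemma \ref{Otal}(2), each of the finitely many parabolic curves has finite overlap. This deals with parabolic $g$. The points moved at most $L$ by a non-trivial element of a given loxodromic cyclic group lie within bounded distance of its axis in $\H^3$, so finitely many closed geodesics can be absorbed into $K$. Therefore, if the proposition fails, there are loxodromic elements $g_j$, pairwise non-conjugate and not proper powers, with translation length at most $L$ in $\H^3$ and $\omega(g_j)\to\infty$.

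Replacing $g_j$ by a power, we can represent it by a loop $\gamma_j$ of length at most $L$ through a thick point of the convex core. If its closed geodesic contains a thick point, we use that geodesic. If not, the geodesic is the core of a Margulis tube, and we use a loop of length $\epsilon$ at a point where the convex core meets the boundary of the tube.

Only finitely many conjugacy classes have a loop of length at most $L$ meeting a given compact set, so the $\gamma_j$ leave every compact set. They stay within $L$ of thick points, so we may take the cusp neighbourhoods small enough to miss them. After passing to a subsequence they all lie in one $E$, which is geometrically infinite. If there are parabolics, then $S$ is incompressible. Thus Lemma \ref{intersection} applies, and the corresponding closed geodesics $c_j$ on $S$ satisfy $i(c_j,\lambda)\le C$.

Now use the basis given by the cut system $\Delta$ of Lemma \ref{Otal} for $\lambda$. By \eqref{compact}, we still have $\omega(g_j)\to\infty$ along a subsequence. Also $\|g_j\|\to\infty$. So there are integers $n_j\to\infty$ and segments $I_j\subset\Ax(g_j)$ of length $n_j^2\le\|g_j\|$ lying on primitive axes. Two suitable consecutive periods of a lift of $c_j$ trace a path which covers $I_j$. Cut them into $n_j$ arcs, each of $\lambda$-measure at most $2C/n_j$. For large $j$ each arc traces a geodesic segment, by Lemma \ref{Otal}(1), and one of them covers at least $n_j$ edges of $I_j$. We thus obtain geodesic arcs $\sigma_j\subset S$, of measure tending to $0$, whose lifts trace segments of length $n_j$ on primitive axes.

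Centred at their middle crossings with $\partial\Delta$, the $\sigma_j$ subconverge to a complete geodesic $\sigma\subset S$ which does not cross $\lambda$. In particular $\sigma$ is not a component of $\partial\Delta$, so it is transverse to $\partial\Delta$, and each finite word that it spells is spelt by $\sigma_j$ for large $j$. Since $\lambda$ fills $S$, its complementary regions are ideal polygons and crowns. So each end of $\sigma$ is asymptotic to a leaf of $\lambda$ or to a parabolic curve, and in particular crosses $\partial\Delta$ infinitely often. A lift of $\sigma$ therefore traces a line of $\PP$ which shares an endpoint with a lifted leaf of a component of $\Lambda$. This contradicts Lemma \ref{Otal}(2) for that component.
\end{proof}

\section{Sufficient condition}\label{sufficient}
We treat the groups with and without parabolics together.

\begin{proof}[Proof of Theorem \ref{without} and of Theorem \ref{with} (sufficiency)]
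Every component of $\Lambda$ is disc-busting, by (H1) in the first case and by hypothesis in the second. Let $\mathcal C\subset\H^3$ be the convex hull of the limit set, and take $o\in\mathcal C$. Let $L$ be as in (H4), and let $k$ and $K$ be given by Proposition \ref{short} for the constant $2L+2$. We may assume that $o$ lies over $K$. Choose $R$ so that every point over $K$ is within $R$ of the orbit $Fo$.

To each $x\in\mathcal C$ we attach a subtree $Y(x)$ of $\Gamma_F$.
\begin{itemize}
\item If $x$ lies over $K$, then $Y(x)$ is a single vertex $h_x$ with $d(x,h_xo)\le R$. We take $h_x=h$ when $x=ho$.
\item Otherwise $Y(x)=\Ax(g_x)$, where $g_x\neq1$ and $d(x,g_xx)\le L$.
\end{itemize}
In both cases $Y(x)$ meets each primitive axis in length at most $k$.

Suppose that $d(x,y)\le1$ and that $Y(x)$ and $Y(y)$ are disjoint, and let $J$ be the segment joining them. If neither point lies over $K$, then $J\subset\Ax(g_xg_y)$ by \eqref{bridge}. Since
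\[
d(x,g_xg_yx)\le d(x,g_xx)+d(x,g_yx)\le 2L+2,
\]
the segment $J$ also meets each primitive axis in length at most $k$. If $x$, say, lies over $K$, then $h_x^{-1}h_y$ or $h_x^{-1}g_yh_x$, whichever is defined, moves $o$ by at most $2R+L+2$. There are only finitely many such elements, so the length of $J$ is bounded. Hence there is $k'$ such that, whenever $d(x,y)\le1$, the subtree spanned by $Y(x)\cup Y(y)$ meets each primitive axis in length at most $k'$.

Now let $g$ and $h$ be distinct vertices on a primitive axis. Divide the geodesic from $go$ to $ho$, which lies in $\mathcal C$, into at most $d(go,ho)+1$ steps of length at most $1$. The subtrees associated with these steps have connected union containing $g$ and $h$, so they cover the segment $[g,h]$. Therefore
\[
d_{\Gamma_F}(g,h)\le k'\bigl(d(go,ho)+1\bigr).
\]
As $\tau$ is Lipschitz, it maps primitive axes to uniform quasi-geodesics.
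\end{proof}

\section{Necessary condition}\label{necessary}
We shall show that a leaf with bounded overlap must cross every essential disc at a definite rate. The basis of $F$ is fixed throughout, and the point of the next lemma is that its constant does not depend on the splitting.

\begin{lem}\label{tree}
Let $F=A*B$ with $A$ and $B$ non-trivial. There is a subtree $Q\subset\Gamma_F$ such that $sQ$ meets $Q$ for all $s\in A\cup B$, and every line $l$ meets $Q$ in length at most $7\omega(l)$.
\end{lem}

\begin{proof}
If $1\ne a\in A$ and $b$ belongs to a basis of $B$, then $a^jb$ is primitive for all $j$. Reading these words in a basis made of bases of $A$ and $B$, we see that $\Ax(a)\in\PP$. The same holds for non-trivial elements of $B$.

Let $T_A$ be the union of the axes of the non-trivial elements of $A$. By \eqref{bridge}, it is an $A$-invariant subtree, and each of its segments is covered by three of these axes. So $l$ meets $T_A$ in length at most $3\omega(l)$, and likewise for $T_B$. Let $Q$ be the subtree spanned by $T_A\cup T_B$. If $T_A$ and $T_B$ are disjoint, then by \eqref{bridge} the segment joining them lies on $\Ax(ab)$, where $a$ and $b$ are basis elements of $A$ and $B$. Since $ab$ is primitive, this segment contributes at most $\omega(l)$.
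\end{proof}

\begin{prop}\label{busting}
Let $\mu$ be a minimal lamination on $\partial H$ whose leaves lift to uniform quasi-geodesics in $\widetilde H$. If none of the corresponding lines of $\Gamma_F$ belongs to $\PP$, then $\mu$ is disc-busting for every transverse measure.
\end{prop}

\begin{proof}
The lines of $\mu$ form a closed invariant set, so by \eqref{compact} their overlaps are at most some $k\ge1$. Let $D$ be an essential disc. It determines a non-trivial splitting $F=A*B$ such that a based loop crossing $D$ exactly $p$ times is a product of at most $2p+1$ elements of $A\cup B$. (If $D$ does not separate, then $A=\pi_1(H\setminus D)$, and $B$ is generated by a loop crossing $D$ once.) Take $Q$ from Lemma \ref{tree} and fix $y\in Q$. In what follows, the terms $O(1)$ may depend on $D$, but not on the leaf segment.

Consider a leaf segment of length $R$ which crosses $\partial D$ exactly $p$ times. Joining its ends to the base point by arcs of bounded length, we obtain an element
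\[
g=s_1\cdots s_q,\qquad s_i\in A\cup B,\qquad q\le2p+O(1).
\]
Since the leaves are uniform quasi-geodesics, the segment $[y,gy]$ shares a length at least $\kappa R-O(1)$ with a line of $\mu$, where $\kappa>0$ does not depend on $D$. The trees $Q,\ s_1Q,\ s_1s_2Q,\dots,\ gQ$ have connected union, so they cover $[y,gy]$. Each of them meets that line in length at most $7k$. Hence
\[
\kappa R\le 14kp+O(1).
\]

Now fix a transverse measure, and average over leaf segments of length $R$, using the product of this measure with length along the leaves. The mean value of $p$ is $R\,i(\partial D,\mu)/\ell(\mu)$. Letting $R\to\infty$, we get
\[
i(\partial D,\mu)\ge\frac{\kappa\,\ell(\mu)}{14k},
\]
and the right-hand side is independent of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{with} (necessity)]
Suppose that $\rho$ is primitive stable, so that $\tau$ maps the lines of $\PP$ to uniform quasi-geodesics. The axis in $\Gamma_F$ of a parabolic element is not mapped to a quasi-geodesic, and so is not in $\PP$. By Proposition \ref{busting}, every parabolic curve is disc-busting.

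Let $\lambda\subset S$ be an ending lamination. We now know that $S$ is incompressible. Finitely generated subgroups of $F$ are undistorted, so the complete geodesics of $S$ lift to uniform quasi-geodesics in $\widetilde H$, and their lines in $\Gamma_F$ vary continuously with them. By Proposition \ref{busting}, it remains to show that no line of $\lambda$ belongs to $\PP$.

If one does, then all do, since $\lambda$ is minimal and $\PP$ is closed and invariant. Being minimal, $\lambda$ is a Hausdorff limit of simple closed geodesics $\beta_j\subset S$ (see \cite{CEG}). For any given $r$ and all large $j$, every segment of length $r$ in $\Ax(\beta_j)$ lies on a line of $\lambda$, and hence on a primitive axis. By the local-to-global principle for quasi-geodesics in $\H^3$, the paths $\tau(\Ax(\beta_j))$ are uniform quasi-geodesics for large $j$. So the geodesic representatives of the $\beta_j$ in $M$ stay within bounded distance of the compact graph $\tau(\Gamma_F)/F$. This contradicts (H2).
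\end{proof}

We note finally that Lemma \ref{Otal} and Proposition \ref{busting} identify the two conditions in the literature. Minsky \cite{Min2} calls a lamination \emph{blocking} for a cut system if it has no waves, so that its leaves spell reduced infinite words, and if their sufficiently long subwords occur in no cyclically reduced primitive word. For a minimal lamination, being disc-busting is thus equivalent to being blocking for some cut system, and Theorem \ref{with} also gives his second conjecture in its original form.

\end{document}
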